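# Wired Minimal Spanning Arborescences: One End per Tree

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the wired minimal spanning arborescence of Ray and Sen (2024): both orientations of every edge of an infinite graph receive independent random weights, and one takes the limit of minimum-cost arborescences of finite regions. We show that, for exponential weights, every tree of the limit has one end on $\mathbb Z^d$ for all $d\ge3$, and more generally on every transient unimodular graph. Earlier results of this kind were confined to nonamenable graphs and, except on trees, rested on an unverified hypothesis. For nonamenable unimodular graphs we remove that hypothesis and allow every atomless weight distribution: the limit exists and consists of infinitely many one-ended trees. Both theorems follow from a dichotomy for the tight arcs of Fulkerson's primal-dual algorithm. Its proof uses a device from the analysis of liquid democracy, namely running the algorithm with some vertices postponed.

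## 1 Introduction

Suppose that each vertex of a network must point to a neighbour, that each choice has a price, and that the pointers may not form a cycle. In a finite region, the cheapest way of leading every vertex to the boundary is a minimum-cost arborescence. If the prices are random and the region grows to fill an infinite graph, one hopes to obtain an infinite directed forest. A basic question about this forest is whether infinitely many vertices can lead to a single vertex. If they cannot, then each tree has *one end*: it contains essentially one route to infinity.

This question has a long history for undirected forests. Pemantle (1991) and Benjamini, Lyons, Peres and Schramm (2001) established one-endedness of the uniform spanning forest of $\mathbb Z^d$, $d\geq2$, and the latter authors extended it to the wired forests of transient Cayley graphs. For the minimal spanning forest, the question is closely tied to the absence of percolation at criticality (Alexander 1995; Lyons, Peres and Schramm 2006).

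Ray and Sen (2024) initiated the study of the directed model, to which neither Kruskal's algorithm nor invasion percolation applies. They prove one-endedness for exponential weights on nonamenable unimodular graphs, *provided* that an exploration process, which they call the CLEB walk, is transient. They verify this proviso for certain trees, and express the belief that their theorem extends to other weight distributions. Their theorem does not cover lattices.

### 1.1 Our Contribution

We prove that, with exponential weights, all trees are one-ended on every transient unimodular graph (Theorem 11). This settles the question for $\mathbb Z^d$, $d\ge3$, and is, to our knowledge, the first such result for amenable graphs. For nonamenable unimodular graphs, we obtain the conclusions of Ray and Sen's theorem with no transience hypothesis and for every atomless distribution (Theorem 9). We assume convergence of the finite arborescences in neither case; it is obtained along the way.

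The common ingredient is a dichotomy that holds for all distributions (Theorem 8). Either only finitely many vertices lead to any given vertex, or the whole graph drains into a single linearly ordered core. Such a core forces amenability. For exponential weights, it is also incompatible with the existence of a flow of finite energy.

Our results do not cover $\mathbb Z^2$. For non-exponential weights on amenable graphs we obtain only the dichotomy.

### 1.2 Related Work

Our starting point is a lemma of Tyrovolas, Constantinescu and Elkind (2024) on the algorithm of Fulkerson (1974). To compare two elections that differ in one ballot, they postpone all steps involving that voter, and observe that the postponed steps only affect voters who already delegate to her, directly or indirectly. We postpone arbitrary sets of vertices in an infinite graph. This lets us redirect a few vertices and know exactly what happens everywhere else. Ray and Sen also use the fact that the order of steps is immaterial, together with perturbation lemmas for the arborescence itself.

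Several probabilistic ideas are borrowed. Local modifications that create a forbidden branching go back to Burton and Keane (1989), and were applied to two-ended trees by Hutchcroft (2016). Playing distant pivotal modifications against local approximation is an idea of Lyons and Schramm (1999). For exponential weights we use time reversal of Dirichlet environments, and perturbation by a flow, both due to Sabot (2011); see also Sabot and Tournier (2011). Ramírez, Saglietti and Shao (2023) took a zero-temperature limit of this time reversal for a first-passage model, and Ray and Sen view their own algorithm as a limit of Wilson's.

Other recent work on random arborescences concerns the complete graph (Bagchi and Ray 2026; Bagchi, de la Fuente and Krishnan 2026).

## 2 Preliminaries

### 2.1 Arborescences of Infinite Graphs

Graphs $G$ are infinite, connected, simple and locally finite, with vertex set $V$ and distance $d$. Each edge gives two opposite *arcs*, and $\rho(S)$ is the set of arcs leaving $S\subseteq V$. Arcs have i.i.d. weights $w(e)$ drawn from an atomless distribution on $[0,\infty)$. The *weights at $S$* are those of the arcs with tail in $S$. Almost surely (a.s.), no non-trivial integer combination of weights vanishes, and we assume this throughout.

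An *arborescence* of a finite set $W\subseteq V$ selects one arc out of each vertex of $W$ without creating a cycle. We write $T_W$ for the cheapest one. The *wired minimal spanning arborescence* (MSA) exists and equals $T$ if every vertex $v$ has the same outgoing arc in $T_W$ as in $T$ whenever $W$ contains a large enough ball around $v$. A tree of $T$ is *one-ended* if any two infinite simple paths in it, ignoring directions, share all but finitely many vertices.

A random rooted graph $(G,o)$ is *unimodular* if it satisfies the mass-transport principle
$$\mathbb E\sum_v f(G,o,v)=\mathbb E\sum_v f(G,v,o)$$
for all measurable, isomorphism-invariant $f\ge0$. It is *ergodic* if events that do not depend on the root have probability $0$ or $1$. **We always take $(G,o)$ to be unimodular and ergodic.** Examples include all Cayley graphs and the infinite cluster of supercritical percolation on $\mathbb Z^d$.

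We call $(G,o)$ *transient* if simple random walk on $G$ is a.s. transient. We call it *invariantly amenable* if, for every $\varepsilon>0$, there is a random partition of $V$ into finite parts, jointly unimodular with $G$, in which $o$ has a neighbour in another part with probability below $\varepsilon$. For Cayley graphs this is ordinary amenability (see Aldous and Lyons 2007).

### 2.2 Fulkerson's Algorithm with Postponed Vertices

Fulkerson's algorithm on a finite set $W$ starts with no *tight* arcs. A set $L\subseteq W$ is *eligible* if it is a strongly connected component of the tight arcs and no tight arc leaves it. While there is an eligible set $L$, the algorithm *processes* it: the cheapest arc $e_L\in\rho(L)$ becomes tight, and its current cost is subtracted from the costs of all arcs in $\rho(L)$.

The runs on different sets $W$ fit together. Proofs not given in the main text are in the appendix.

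**Lemma 1.** *There is a laminar family of finite sets, called* clusters, *with arcs $e_L\in\rho(L)$, such that:*

1. *the run on any finite $W$ processes exactly the clusters $L\subseteq W$, making $e_L$ tight;*
2. *whether $L$ is a cluster, and the arc $e_L$, depend only on the weights at $L$;*
3. *every singleton $\{v\}$ is a cluster, and $e_{\{v\}}$ is the cheapest arc out of $v$;*
4. *for a cluster $L$, the arcs $e_M$ of the clusters $M\subsetneq L$ have both ends in $L$ and make $L$ strongly connected.*

Clusters determine the optimum through the following known result.

**Lemma 2** (Fulkerson 1974). *An arborescence of $W$ has minimum cost iff all its arcs are of the form $e_L$ with $L\subseteq W$, and it contains exactly one arc of $\rho(L)$ for every cluster $L\subseteq W$.*

For any $A\subseteq V$, let $H_A$ be the digraph on $V$ formed by the arcs $e_L$ with $L\cap A=\varnothing$. This is the output when $A$ is postponed indefinitely, and it does not depend on the weights at $A$. We write $H=H_\varnothing$. Note that $H_{A'}\subseteq H_A$ for $A\subseteq A'$. A vertex set is *closed* in a digraph if no arc of the digraph leaves it.

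The *block* of $v\notin A$ in $H_A$ is the union of all clusters that contain $v$ and avoid $A$. It may be infinite. Each vertex of $A$ forms a block by itself.

**Lemma 3.** *The blocks partition $V$ and are strongly connected in $H_A$. A finite block outside $A$ is a cluster $M$, and $e_M$ is the only arc of $H_A$ leaving it. All other blocks are closed. The arcs between blocks form no cycle.*

Thus each vertex has a unique *block path*, which is infinite, or ends in an infinite block, or ends in a vertex of $A$. Two vertices lie in the same component of $H$ iff their block paths meet.

Let $\Pi_A(u)$ be the set of vertices that reach $u$ in $H_A$, including $u$. The sets $\Pi_A(a)$, $a\in A$, are disjoint and closed in $H_A$. We write $\Pi(u)$ and $\Pi(A)$ for the sets of vertices that reach $u$ and $A$, respectively, in $H$. Unless another digraph is named, "reach" refers to $H$.

The next lemma is our version of the observation of Tyrovolas et al.

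**Lemma 4** (Postponement). *Let $A\subseteq A'$.*

1. *If $F$ is closed in $H_{A'}$ and avoids $A'\setminus A$, then every arc of $H_A$ with tail in $F$ belongs to $H_{A'}$.*
2. *A vertex that reaches $A'\setminus A$ in $H_A$ also does so in $H_{A'}$.*

*In particular, $\Pi(A)=\bigcup_{a\in A}\Pi_A(a)$, and this set does not depend on the weights at $A$.*

*Proof.* If the first part fails, some cluster avoids $A$ and meets both $F$ and $A'$. Take a minimal such cluster $L$. It contains a vertex of $A'\setminus A$, so $L\not\subseteq F$. By Lemma 1, some arc $e_M$ with $M\subsetneq L$ goes from $L\cap F$ to $L\setminus F$. The cluster $M$ meets $F$, so by minimality it avoids $A'$. Hence $e_M\in H_{A'}$, although $F$ is closed in $H_{A'}$.

For the second part, let $F$ be the set reachable from the given vertex in $H_{A'}$. If $F$ avoids $A'\setminus A$, then by the first part it is closed in $H_A$. ∎

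**Example 5.** Let $W=\{a,b,c\}$ and write $r$ for the outside. Suppose that $a\to b$, $a\to r$, $b\to a$, $b\to c$, $c\to r$, $c\to b$ cost $1,7,2,5,3,9$. The singletons make $a\to b$, $b\to a$ and $c\to r$ tight. The cluster $\{a,b\}$ then compares the remaining costs $6$ and $3$, and selects $b\to c$. If $a$ is postponed, only $b\to a$ and $c\to r$ become tight. So $b$ reaches $a$ and $c$ does not, whatever the weights at $a$.

## 3 Ends under Arbitrary Weights

In this section the weight distribution is arbitrary. We first describe how we modify the weights.

A *route* from a finite set $S$ to a vertex $v\notin S$ assigns to each $s\in S$ a neighbour $\sigma(s)\in S\cup\{v\}$, so that iterating $\sigma$ always leads to $v$. Let $C_\sigma$ be the event that $s\to\sigma(s)$ is the cheapest arc out of $s$ for every $s\in S$. Given $G$, it has probability $\prod_{s\in S}1/\deg s$ and is independent of the weights at $V\setminus S$.

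**Lemma 6** (Rewiring). *If $v\notin\Pi(S)$ and $C_\sigma$ occurs, then $H$ consists of $H_S$ and the arcs $s\to\sigma(s)$. Moreover, $H$ and $H_S$ have the same blocks.*

Crucially, by Lemma 4 the two hypotheses of Lemma 6 are independent events.

Call a vertex $u$ *deep* if $\Pi(u)$ is infinite, and call a block of $H$ deep if its vertices are. Our goal is to exclude deep vertices, for the following reason.

**Theorem 7.** *If no vertex is deep, then the wired MSA exists, its trees span the components of $H$, and each tree is one-ended.*

*Proof.* Infinite blocks are deep, so every block $M$ of $H$ is a finite cluster. Let $W\supseteq M$. By Lemmas 2 and 3, $e_M$ is the only arc of $T_W$ leaving $M$. Any arborescence of $M$ whose only arc leaving $M$ is $e_M$ can replace the part of $T_W$ at $M$. That part is therefore the cheapest such arborescence, and does not depend on $W$. So the limit $T\subseteq H$ exists. Its directed paths follow the block paths, which identifies its trees.

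Every vertex has one outgoing arc in $T$. Hence a simple path that traverses an arc backwards must continue backwards. An infinite such path would give a deep vertex. So all infinite simple paths run forwards, and any two in the same tree merge. ∎

Deep vertices do occur, for instance on $\mathbb Z$. The next theorem shows that they can occur only in a very rigid way.

**Theorem 8** (Dichotomy). *One of the following holds.*

- (a) *A.s. no vertex is deep.*
- (b) *A.s. $H$ is connected, every vertex reaches a deep vertex, and the deep blocks form either a single infinite block or a two-way infinite path of finite blocks.*

We prove this in three steps. Mass transport forbids two deep blocks from feeding the same block. Rewiring then shows that all deep vertices lie in one component. Finally, if there were another component, we could divert the core into it at a distant, predetermined place. This would change whether the root is deep with probability bounded away from zero, which no distant local change can do.

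Alternative (b) is impossible without amenability, and we obtain our first main result.

**Theorem 9.** *Suppose that $(G,o)$ is not invariantly amenable. Then, for every atomless weight distribution, a.s. the wired MSA exists and consists of infinitely many trees, all of them one-ended.*

## 4 Ends under Exponential Weights

We now assume that the weights are exponential with rate $1$, and exclude (b) on all transient graphs.

A *flow out of* a finite set $A$ is a non-negative, square-summable function $\theta$ on the arcs whose inflow and outflow agree at each vertex outside $A$. Its *strength* is the net flow out of $A$, and $\|\theta\|$ is its $\ell^2$ norm. Let $N(A)$ be the number of arcs from $A$ to vertices that do not reach $A$. Flows force this number to be large.

**Lemma 10.** *Fix a graph $G$. If $\theta$ is a flow out of $A$ of strength $\gamma\ge0$, then*
$$\mathbb E\,N(A)^2\ \ge\ \frac{\gamma^2e^{-\|\theta\|^2}}{(1+\|\theta\|)^2}.$$

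If $A$ consists of $n$ distant points of a transient graph, this gives a lower bound of order $n$. Under (b), however, only the points of $A$ that join the core no earlier than the last deep point of $A$ can contribute to $N(A)$. For a suitable random $A$, their number has a geometric tail. Comparing the two estimates gives our second main result.

**Theorem 11.** *Suppose that $(G,o)$ is transient and the weights are exponential. Then a.s. no vertex is deep. Consequently, every tree of the wired MSA is one-ended.*

**Corollary 12.** *With exponential weights, every tree of the wired MSA of $\mathbb Z^d$, $d\ge3$, is a.s. one-ended. The same holds on every transient Cayley graph.*

## 5 Summary and Future Work

We have shown that the trees of the wired MSA are one-ended on transient unimodular graphs when the weights are exponential, and on nonamenable ones for all atomless weights. Both results come from a dichotomy, proved by postponing vertices in Fulkerson's algorithm.

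It would be interesting to exclude alternative (b) on $\mathbb Z^d$, $d\ge3$, for uniform weights. By Theorem 8, it would suffice to show that $N(A)$ cannot remain small, but Lemma 10 relies on an exact symmetry of the exponential distribution. Our methods also leave the number of trees on $\mathbb Z^d$ undetermined. The analogy with uniform spanning forests suggests a transition at $d=4$.

## Technical Appendix

### A.1 Preliminaries

**Proof of Lemma 1.** Each step makes a new arc with tail in $W$ tight, so the algorithm terminates. The current cost of a non-tight arc is its weight minus an integer combination of weights of tight arcs, so there are no ties. Distinct eligible sets are disjoint, and processing one affects neither the eligibility of the other nor the arcs leaving it. Steps therefore commute, and the processed sets and their arcs do not depend on the order.

For $W\subseteq W'$, we may thus run the algorithm on $W$ first and then continue on $W'$. Suppose that the continuation processes a subset of $W$, and let $L$ be the first one. Sets processed earlier in the continuation are strongly connected and not contained in $L$. Since $L$ is a strongly connected component, they avoid $L$. So no arc with tail in $L$ has become tight in the continuation, and $L$ was eligible when the run on $W$ ended, a contradiction.

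Define the clusters to be the sets processed in some run. Part 1 follows. Parts 2 and 3 follow by taking $W=L$ and $W=\{v\}$. When $L$ is processed, each previously processed set meeting $L$ is strongly connected, hence contained in $L$. This gives laminarity. It also shows that the tight arcs with tail in $L$ at that moment are exactly the $e_M$ with $M\subsetneq L$. Eligibility of $L$ now gives part 4. ∎

**Proof of Lemma 3.** All statements but the last follow from laminarity and part 4 of Lemma 1. For an infinite block, note that each cluster in it is strictly contained in another. If some finite blocks formed a cycle, their union $W$ would be closed in $H_A$. The run on $W$ would then end with no tight arc leaving $W$, so some set would still be eligible. ∎

We use the following standard facts about unimodular graphs (see Aldous and Lyons 2007). Adding i.i.d. weights or labels preserves unimodularity. A property that a.s. holds at $o$ a.s. holds at every vertex.

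Let $(X_t)$ be the walk from $o$ that moves from $u$ to each neighbour $v$ with probability $1/(\deg u+\deg v)$, and otherwise stays put. Given $G$, it is independent of $w$. Its kernel is symmetric, so the weighted graph seen from $X_t$ is a stationary reversible Markov chain. Since $V$ is infinite, $d(X_0,X_t)\to\infty$ in probability.

Let $Q$ be an event of $(G,w,o)$, and write $Q(z)$ for the same event with root $z$. Conditioning on the state at time $t/2$ and applying Jensen's inequality gives
$$\mathbb P\big(Q(X_0)\cap Q(X_t)\big)\ge\mathbb P(Q)^2\qquad\text{for even }t.\tag{1}$$
Let $Q^r(z)$ be the event that $Q(z)$ has conditional probability above $1/2$, given $G$ and the weights at the ball of radius $r$ around $z$. By martingale convergence,
$$\varepsilon_r:=\mathbb P\big(Q(o)\,\triangle\,Q^r(o)\big)\to0.\tag{2}$$

Finally, $(G,w,o)$ is ergodic. Indeed, let $Q$ be independent of the choice of root. Given $G$ and the walk, $Q^r(X_0)$ and $Q^r(X_t)$ are independent when $d(X_0,X_t)>2r$. Letting $t\to\infty$ and then $r\to\infty$ gives $\mathbb P(Q)=\mathbb E[\mathbb P(Q\mid G)^2]$. So $\mathbb P(Q\mid G)\in\{0,1\}$, and this value is constant by ergodicity of $(G,o)$. In particular, time averages along the walk converge to expectations.

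### A.2 Ends under Arbitrary Weights

**Proof of Lemma 6.** Suppose that a cluster $L$ with $|L|>1$ contains some $s\in S$. By Lemma 1 it contains $\sigma(s)$, and by induction it contains $v$. As $L$ is strongly connected, $v$ reaches $s$, a contradiction. So the only clusters meeting $S$ are singletons. ∎

**Proof of Theorem 8.** Assume that (a) fails, so that $p:=\mathbb P(o\text{ is deep})>0$. Lemmas 15 and 16 below show that $H$ is connected and that every vertex reaches a deep vertex. The shape of the deep blocks then follows from Lemma 13. ∎

A *predecessor* of a block $M$ is a finite block $M'$ such that $e_{M'}$ ends in $M$. A finite block has finitely many predecessors, so a finite deep block has at least one deep predecessor.

**Lemma 13.** *A.s., no infinite block of $H$ has a deep predecessor, and every finite deep block has exactly one.*

*Proof.* Let each vertex whose block path enters an infinite block from outside send unit mass to the tail of the entering arc. The expected mass received is at most $1$. A deep predecessor of an infinite block would contain a vertex receiving infinite mass, which proves the first claim.

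Hence every finite deep block $M$ is followed by a finite deep block $M'$. Send unit mass from the tail of $e_M$ to the tail of $e_{M'}$. Every vertex receives at least as much as it sends, and the expectations are equal and finite. So a.s. every vertex receives exactly what it sends. ∎

**Lemma 14.** *A.s. the following holds. For every finite connected set $S$ and every neighbour $v\notin\Pi(S)$ of $S$, at most one vertex $u\in S\cup\{v\}$ has $\Pi_S(u)$ infinite.*

*Proof.* Condition on $G$, and fix $S$, $v$ and a route $\sigma$ from $S$ to $v$. Consider the event that $v\notin\Pi(S)$ and that distinct $s,s'\in S\cup\{v\}$ have $\Pi_S(s)$ and $\Pi_S(s')$ infinite. It does not depend on the weights at $S$. If it has positive probability, so does its intersection with $C_\sigma$, on which Lemma 6 describes $H$.

On this intersection, let $u$ be the first common vertex of the $\sigma$-paths from $s$ and $s'$ to $v$. Assume without loss of generality that $s\ne u$. The vertex before $u$ on the path from $s$ forms a deep predecessor of the block of $u$.

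- If $s'\ne u$, the path from $s'$ supplies a second deep predecessor.
- If $s'=u$, then $\Pi_S(u)$ is infinite. So the block of $u$ is infinite or has a deep predecessor outside $S$.

Each case contradicts Lemma 13. As there are countably many pairs $(S,v)$, the lemma follows. ∎

**Lemma 15.** *A.s. all deep vertices lie in the same component of $H$.*

*Proof.* Let $x$ be deep, and suppose that another component has a non-empty set $Z$ of deep vertices. This set is closed in $H$. Take a shortest path in $G$ from $x$ to $Z$. Let $v$ be its last vertex and $S$ the set of its other vertices. Then $v\notin\Pi(S)$, and by Lemma 4 all arcs of $H$ with tail in $Z$ belong to $H_S$.

Infinitely many vertices of $Z$ reach $v$: either the block of $v$ is infinite, or we can pass to deep predecessors indefinitely. So $\Pi_S(v)$ is infinite. Also $\Pi(S)\supseteq\Pi(x)$ is infinite, so $\Pi_S(s)$ is infinite for some $s\in S$. This contradicts Lemma 14. ∎

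**Lemma 16.** *If $p>0$, then a.s. every vertex reaches a deep vertex.*

*Proof.* Call a vertex *free* if it reaches no deep vertex. The set of free vertices is closed in $H$. Suppose that free vertices exist with positive probability, and hence a.s.

*Step 1: a.s., for all $x\ne z$, one of $\Pi_{\{x,z\}}(x)$ and $\Pi_{\{x,z\}}(z)$ is finite.*

Let $S_0$ be a finite connected set containing $x$ and $z$. A free vertex has an infinite block path, and late blocks on this path do not reach $S_0$. So there is a shortest path in $G$ from $S_0$ to $V\setminus\Pi(S_0)$. Let $v$ be its last vertex, and obtain $S$ by adding its other vertices to $S_0$. Then $S$ is connected and $v\notin\Pi(S)=\Pi(S_0)$.

The set $Y=\Pi_{\{x,z\}}(x)$ is closed in $H_S$ and contained in $\Pi(S)$. It is therefore covered by the sets $\Pi_S(s)$ with $s\in S\cap Y$. If $Y$ is infinite, so is one of these sets. The same applies to $\Pi_{\{x,z\}}(z)$, which is disjoint from $Y$. Lemma 14 completes the step.

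*Step 2: diverting the core.*

Fix $R$. Let $D(x,z)$ be the event that $x$ and $z$ are deep, $\Pi_{\{x,z\}}(z)$ is finite, and there is a free vertex within distance $R$ of $x$. We claim that $\mathbb P(D(X_0,X_t))\to0$ as $t\to\infty$.

Let $Q(z)$ be the event that $z$ is deep. Condition on $G$, and let $d(x,z)>R+r$. Consider a simple path $\sigma$ from $x$ of length between $1$ and $R$, with last vertex $v$ and other vertices forming a set $S$. View $\sigma$ as a route, and put
$$D_\sigma=Q^r(z)\cap\{\Pi_{S\cup\{z\}}(z)\text{ is finite}\}\cap\{v\notin\Pi(S\cup\{z\})\}.$$
This event does not depend on the weights at $S$.

On $D(x,z)\cap Q^r(z)$, the event $D_\sigma$ occurs when $\sigma$ is a shortest path from $x$ to a free vertex. Indeed, $\Pi_{S\cup\{z\}}(z)\subseteq\Pi_{\{x,z\}}(z)$. Moreover, $v$ reaches only free vertices, and $S\cup\{z\}$ contains none.

On $D_\sigma\cap C_\sigma$, Lemma 6 shows that no vertex of $S$ reaches $z$. So every path to $z$ in $H$ lies in $H_S$. By Lemma 4, $\Pi(z)\subseteq\Pi_{S\cup\{z\}}(z)$, and $z$ is not deep. Independence now gives
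$$\mathbb P(D_\sigma\mid G)\le\Big(\prod_{s\in S}\deg s\Big)\,\mathbb P\big(Q^r(z)\setminus Q(z)\mid G\big).$$
Let $\kappa(G,x)<\infty$ be the sum of these products of degrees over all $\sigma$. Summing over $\sigma$, and using stationarity and (2), we get for every $K$
$$\mathbb P(D(X_0,X_t))\le\mathbb P\big(d(X_0,X_t)\le R+r\big)+\mathbb P(\kappa(G,o)>K)+(K+1)\varepsilon_r .$$
Letting $t$, then $r$, then $K$ tend to infinity proves the claim.

*Step 3: the contradiction.*

Suppose that $X_0$ and $X_t$ are distinct, deep, and each within distance $R$ of a free vertex. By Step 1, $D(X_0,X_t)$ or $D(X_t,X_0)$ occurs. For even $t$, inequality (1) and reversibility give
$$p^2\le\mathbb P(X_0=X_t)+2\,\mathbb P(\text{no free vertex within distance $R$ of }o)+2\,\mathbb P(D(X_0,X_t)).$$
Letting $t\to\infty$ and then $R\to\infty$ yields $p=0$, a contradiction. ∎

**Proof of Theorem 9.** By Lemma 17 below and ergodicity, $H$ a.s. has infinitely many components. Hence alternative (a) of Theorem 8 holds, and Theorem 7 applies. ∎

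**Lemma 17.** *If $H$ a.s. has finitely many components, then $(G,o)$ is invariantly amenable.*

*Proof.* Give the vertices i.i.d. labels, uniform on $(0,1)$, and let $A_\varepsilon$ be the set of vertices with label below $\varepsilon$. Every vertex $u$ reaches infinitely many vertices, so a.s. it reaches $A_\varepsilon$. By Lemmas 3 and 4, it reaches exactly one vertex $a_\varepsilon(u)\in A_\varepsilon$ in $H_{A_\varepsilon}$.

If $u$ and $v$ lie in the same component of $H$, they reach a common vertex along finitely many arcs $e_L$. For small $\varepsilon$, all these clusters $L$ avoid $A_\varepsilon$, and then $a_\varepsilon(u)=a_\varepsilon(v)$.

Choose a component uniformly at random. Let $\nu(u)$ be its vertex closest to $u$, with ties broken by label. Partition $V$ according to the value of $a_\varepsilon(\nu(u))$. Sending unit mass from $u$ to this value shows that all parts are a.s. finite. By the previous paragraph, $o$ and all its neighbours lie in one part once $\varepsilon$ is small enough. ∎

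### A.3 Ends under Exponential Weights

We need a zero-temperature form of Sabot's time-reversal lemma. The reversal argument below is that of Sabot and Tournier (2011).

**Lemma 18.** *Let $\Gamma$ be a finite, strongly connected, loopless directed multigraph with root $*$. Let $\alpha(e)>0$ be rates whose total into each vertex equals their total out of it. Give the arcs independent exponential weights with these rates, and let $T$ be the cheapest arborescence directed towards $*$. Then, for each arc $f$ entering $*$,*
$$\sum_{e\text{ leaving }*}\alpha(e)\,\mathbb P\big(\text{the path in $T$ from the head of $e$ ends with }f\big)=\alpha(f).$$

*Proof.* Write $\alpha(u)$ for the total rate out of $u$. Let $g(e)$ be independent Gamma variables of shape $\varepsilon\alpha(e)$. Consider the walk from $*$ that chooses outgoing arcs with probability proportional to $g$. Averaged over $g$, the probability that it begins with a given closed walk is
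$$\prod_e(\varepsilon\alpha(e))_{n(e)}\Big/\prod_u(\varepsilon\alpha(u))_{n(u)}.$$
Here $(a)_n$ is the rising factorial, $n(e)$ counts traversals of $e$, and $n(u)$ counts departures from $u$.

Since the rates are balanced and the walk is closed, this expression is unchanged when both $\Gamma$ and the walk are reversed. Reversal turns excursions from $*$ that end with $f$ into excursions that begin with the reverse of $f$. So the first excursion ends with $f$ with probability $\alpha(f)/\alpha(*)$.

Let $h(u)$ be the probability, given $g$, that the walk from $u$ first enters $*$ through $f$. It does not depend on the arcs leaving $*$. Conditioning on the first step gives
$$\sum_{e\text{ leaving }*}\alpha(e)\,\mathbb E\,h(\text{head of }e)=\alpha(f).$$

Sample an arborescence with probability proportional to the product of $g$ over its arcs. By Wilson's (1996) theorem, its path from $u$ has the law of the loop-erased walk from $u$ to $*$. This path therefore ends with $f$ with probability $h(u)$.

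For $t>0$, we have $\mathbb P(-\varepsilon\log g(e)>t)\to e^{-\alpha(e)t}$ as $\varepsilon\to0$. We may thus couple the variables so that $-\varepsilon\log g(e)$ converges a.s. to the weight of $e$. The random arborescence then concentrates on the unique minimiser $T$. Bounded convergence completes the proof. ∎

**Proof of Lemma 10.** We may assume $A\ne\varnothing$. Let $W$ be a finite set containing $A$ and its neighbours, and put $U=W\setminus A$. Let $N_W$ count the arcs from $A$ to vertices of $U$ whose path in $T_U$ does not end in $A$.

By Lemmas 2 and 3, such a path ends in $A$ iff its starting vertex reaches $A$ in $H_{V\setminus U}$. As $W$ increases to $V$, these digraphs increase to $H_A$. So $N_W$ decreases to $N(A)$, and it suffices to prove the bound for $N_W$.

Put $\alpha=1+\theta$. Let $\mathbb P_\theta$ be the law under which the weights at $U$ are independent exponentials with rates $\alpha$. Merge $V\setminus U$ into a root $*$ and delete loops. The rates are balanced at each vertex of $U$, and hence also at $*$.

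Sum the identity of Lemma 18 over the arcs $f$ from $U$ to $A$, and keep only the terms in which $e$ starts in $A$. Writing $\alpha(U,A)$ for the total rate from $U$ to $A$, we obtain
$$\sum_{e\text{ from }A\text{ to }U}\alpha(e)\,\mathbb P_\theta(\text{the path from the head of $e$ ends in }A)\le\alpha(U,A).$$
Since $\alpha(A,U)=\alpha(U,A)+\gamma$ and $\alpha(e)\le1+\|\theta\|$, it follows that
$$(1+\|\theta\|)\,\mathbb E_\theta N_W\ge\gamma.$$

Finally, with the product taken over arcs with tail in $U$,
$$\mathbb E\Big(\frac{d\mathbb P_\theta}{d\mathbb P}\Big)^2=\prod_e\frac{(1+\theta(e))^2}{1+2\theta(e)}\le\prod_e\big(1+\theta(e)^2\big)\le e^{\|\theta\|^2}.$$
By Cauchy–Schwarz, $(\mathbb E_\theta N_W)^2\le e^{\|\theta\|^2}\,\mathbb E N_W^2$, as required. ∎

**Proof of Theorem 11.** By Theorems 7 and 8, it suffices to exclude alternative (b). Assume that it holds.

A connected graph is transient iff each vertex $x$ admits a flow of strength $1$ out of $\{x\}$ (T. Lyons 1983). Let $\theta_x$ be the unique such flow of least norm. Call $x$ *tame* if $\deg x\le\Delta$ and $\|\theta_x\|^2\le\Delta$. Fix $\Delta$ so that
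$$q:=\mathbb P(o\text{ is tame and deep})>0.$$

Take integers $n$ and $m>k$. For $i=1,\dots,n$, call $\{im+1,\dots,im+k\}$ the $i$-th *window*. Choose a uniform time in each window, independently, and let $x_i$ be the position of the walk at the $i$-th chosen time. Put
$$I=\{i:x_i\text{ is tame}\},\qquad A=\{x_i:i\in I\}.$$
Given $G$, the points $x_i$ and the set $A$ are independent of the weights. We bound $\mathbb E N(A)^2$ in two ways as $m\to\infty$, with $n$ and $k$ fixed.

*Lower bound.* The flow $\theta=n^{-1/2}\sum_{i\in I}\theta_{x_i}$ out of $A$ has strength $|I|/\sqrt n$, and
$$\|\theta\|^2\le\Delta+\frac1n\sum_{i\ne j}\langle\theta_{x_i},\theta_{x_j}\rangle .$$
By stationarity, the norm of $\theta_{x_i}$ outside the ball of radius $r$ around $x_i$ tends to $0$ in probability as $r\to\infty$, uniformly in $m$. Also $d(x_i,x_j)\to\infty$ in probability as $m\to\infty$. So each inner product tends to $0$ in probability, and $\|\theta\|^2\le\Delta+1$ with probability tending to $1$.

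We have $|I|\le n$ and $\mathbb E|I|^2\ge(\mathbb E|I|)^2\ge q^2n^2$. Applying Lemma 10 conditionally on $G$ and the points $x_i$ gives
$$\liminf_{m\to\infty}\mathbb E N(A)^2\ge c_\Delta\,q^2n,\tag{3}$$
where $c_\Delta>0$ depends only on $\Delta$.

*Upper bound.* Let $\delta_k$ be the probability that the walk is at a tame deep vertex for less than a $q/2$ fraction of a given window. By the ergodic theorem, $\delta_k\to0$ as $k\to\infty$.

If the deep blocks form a path, number them consecutively in its direction. Define the *level* of a vertex as the number of the first deep block on its block path. A vertex reaches every deep vertex of equal or higher level. Each level is finite, since it consists of a finite block and the vertices that reach its finitely many non-deep predecessors.

Let $J_i$ be the smallest interval containing the levels of all vertices visited in the $i$-th window and of their neighbours. The vertices with level in $J_i$ lie in a ball around $X_{im}$ whose radius is finite and has a law independent of $i$ and $m$. So the probability that the deep blocks form a path and two of the intervals $J_i$ meet tends to $0$ as $m\to\infty$.

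Call $(G,w,X)$ *good* if the walk spends at least a $q/2$ fraction of every window at tame deep vertices and, in the case of a path, the intervals $J_i$ are disjoint. Condition on a good triple. List the windows by decreasing level, or in their natural order if there is a single deep block.

Let $\tau$ be the position in this list of the first window whose point $x_i$ is tame and deep, with $\tau=n$ if there is none. All neighbours of the points in later positions reach this point, which belongs to $A$. Hence $N(A)\le\Delta\tau$.

The list does not depend on the times chosen in the windows, and these times are independent. So $\tau$ is dominated by a geometric variable with parameter $q/2$, whose second moment is at most $8/q^2$. Since always $N(A)\le\Delta n$, we obtain
$$\limsup_{m\to\infty}\mathbb E N(A)^2\le\frac{8\Delta^2}{q^2}+\Delta^2n^3\delta_k.\tag{4}$$

Choose $n$ with $c_\Delta q^2n>8\Delta^2/q^2+1$, and then $k$ with $\Delta^2n^3\delta_k<1$. Then (3) and (4) contradict each other. ∎
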